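\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\HH}{\mathbb H}

\title[Orthogonal divisors on Calabi--Yau threefolds]
{Orthogonal divisors and semiampleness on Calabi--Yau threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Liu and Svaldi that a nef divisor $D$ of numerical dimension $2$ on a Calabi--Yau threefold $X$ is semiample unless $c_3(X)/2=\sum(1-g_j)$, where the $g_j$ are the irregularities of the surfaces orthogonal to $D$. Two inequalities from global Hodge theory replace the local study of differential forms on a singular model of $X$.
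\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A \emph{Calabi--Yau threefold} is a simply connected smooth complex projective threefold $X$ with $K_X\sim0$ and $H^1(X,\cO_X)=H^2(X,\cO_X)=0$. In the birational classification of threefolds, one would like to read the contractions and fibrations of such a variety from its nef cone. This is the content of the following conjecture.

\begin{conj}[Semiampleness conjecture]\label{conj}
Every nef divisor on a Calabi--Yau threefold is semiample.
\end{conj}

By log abundance for threefolds~\cite{KMM}, the problem is to find one section of one multiple of the nef divisor $D$. When $D^3=c_2(X)\cdot D=0$, Riemann--Roch for line bundles provides none. Wilson~\cite{Wi} proposed to use twisted differential forms instead, whose Euler characteristics involve $c_3(X)$. Lazi\'c, Oguiso and Peternell~\cite[Theorem~8.5]{LOP} carried this out under additional positivity hypotheses, which Liu and Svaldi~\cite{LS} removed.

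The purpose of this note is to give a simpler proof of the resulting criterion. We write $\nu(D)$ for the largest $k$ with $D^k\not\equiv0$, and we call a prime divisor $S$ \emph{orthogonal} to $D$ if $D\cdot S\equiv0$.

\begin{thm}[{\cite[Theorem~1.3]{LS}}]\label{main}
Let $D$ be a nef divisor with $\nu(D)=2$ on a Calabi--Yau threefold $X$. Denote by $S_1,\dots,S_r$ the prime divisors orthogonal to $D$, and by $g_j$ the irregularity of a resolution of $S_j$. Then $D$ is semiample whenever
\[
\frac{c_3(X)}2\neq r-\sum_{j=1}^r g_j .
\]
\end{thm}

The case $r=0$ contains the second criterion of Liu and Svaldi, on which their applications rest.

\begin{thm}[{\cite[Theorem~1.7]{LS}}]\label{special}
Let $X$ be a Calabi--Yau threefold with $c_3(X)\ne0$. A nef divisor $D$ with $D^3=0$ is semiample if it restricts to an ample divisor on some member $G$ of a very ample linear system.
\end{thm}

For $r=0$, the argument of~\cite{LS} is a comparison of signs. If $D$ is not semiample, then $\Omega_X^1(mD)$ and $\Omega_X^2(mD)$ have no cohomology in even degrees for $m\gg0$, while their Euler characteristics are $\mp c_3(X)/2$.

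For $r>0$ their proof is much more involved and depends on~\cite[\S8]{LOP}. One changes the birational model of $X$ so that a morphism $X\to Z$ contracts the $S_j$. One then studies reflexive differentials on $Z$, with positive and negative twists, by means of the extension theorem of~\cite{GKKP}. Finally one proves that $R^1\pi_*\Omega^1_Y(\log E)$ and $R^2\pi_*\Omega^1_Y(\log E)$ vanish for a log resolution $\pi\colon Y\to Z$ with exceptional divisor $E$.

Our observation is that the comparison of signs only needs \emph{lower bounds} for two Euler characteristics. These can be proved without any twist, where the Hodge decomposition is available.

\begin{thm}\label{hodge}
Let $S_1,\dots,S_r$ be distinct prime divisors on a Calabi--Yau threefold $X$, let $g_j$ be the irregularity of a resolution of $S_j$, and set
\[
\delta:=\frac{c_3(X)}2-r+\sum_{j=1}^r g_j .
\]
Assume that $X\setminus\bigcup S_j$ is isomorphic to an open subset $U$ of a projective klt threefold $Z$, with $\dim(Z\setminus U)\le1$. Then, for a resolution $\pi\colon Y\to Z$,
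\[
\chi(Z,\pi_*\Omega^1_Y)\ge-\delta
\qquad\text{and}\qquad
\chi(Z,\pi_*\Omega^2_Y)\ge\delta .
\]
\end{thm}

With Theorem~\ref{hodge}, the argument for $r=0$ works for every $r$. We need neither the extension theorem nor any vanishing of higher direct images of logarithmic forms. We also avoid the good Calabi--Yau models of~\cite{LOP}, the birational invariance of Hodge numbers of Calabi--Yau threefolds, and the nef reduction. Beyond textbook material, the proof uses only the five classical results stated in \S\ref{quoted}.

The remaining ideas are not new. Contracting the orthogonal divisors comes from~\cite{Wi,LOP}, and the use of Fujita's vanishing theorem comes from~\cite{LS}. Proposition~\ref{forms} is a special case of~\cite[Theorem~8.1]{LP}, see also~\cite[3.1]{Wi}. We give short proofs of these steps too, so that no result of those four papers is assumed.

A recent preprint of OpenAI~\cite{OAI} gives a proof of the Generalised Abundance Conjecture, which contains Conjecture~\ref{conj}. That much stronger result uses effective birationality, jet estimates on a projective bundle over $X\times X$, and reduction to positive characteristic; see~\cite{short} for a shorter version of the companion argument for canonical divisors. The present note is independent of these works.

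\section{Preliminaries}

We work over $\C$ and follow the terminology of~\cite{KM,Laz}. In this section $X$ is a Calabi--Yau threefold and $D$ is a nef Cartier divisor on $X$ with $\nu(D)=2$.

By the Hodge index theorem, a prime divisor $S$ is orthogonal to $D$ if and only if $D|_S\equiv0$. We will also use that a nef divisor $L$ with $L^2\not\equiv0$ on a projective threefold satisfies
\begin{equation}\label{positive}
L^2\cdot H>0\quad\text{for every big $\Q$-Cartier divisor }H .
\end{equation}
This is Kleiman's criterion when $H$ is ample, and a big divisor is the sum of an ample and an effective $\Q$-divisor.

\subsection{Classical results}\label{quoted}

\begin{enumerate}
\item[(A)] \emph{The minimal model program.} For projective $\Q$-factorial klt threefold pairs $(Z,\Delta)$, the cone and contraction theorems hold, and flips exist and terminate~\cite{Sh,Ka}. Every $(K_Z+\Delta)$-negative extremal ray contains a rational curve $C$ with $-(K_Z+\Delta)\cdot C\le6$. A line bundle of degree zero on the ray descends along its contraction~\cite[Theorem~3.7]{KM}. Klt singularities are rational~\cite[Theorem~5.22]{KM}.

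\item[(B)] \emph{Log abundance}~\cite{KMM}. On a projective klt threefold with trivial canonical class, a nef $\Q$-Cartier divisor $L$ with $\kappa(L)\ge0$ is semiample.

\item[(C)] \emph{Generic semipositivity}~\cite[Corollary~8.6]{Mi}. Let $H$ be ample on $X$. Then $\Omega_X^1$ is nef on a general complete intersection curve of large multiples of $H$. Since $K_X\sim0$, it follows that $c_1(\cG)\cdot H^2\le0$ for every subsheaf $\cG\subset\Omega^p_X$.

\item[(D)] \emph{Fujita's vanishing}~\cite[Theorem~1.4.35]{Laz}. Let $\cF$ be a coherent sheaf and $G$ an ample divisor on a projective variety. There is $k>0$ such that $H^i(\cF(kG+L))=0$ for all $i>0$ and all nef Cartier divisors $L$.

\item[(E)] \emph{Deligne's lemma}~\cite[Proposition~8.2.7]{De}. Let $E=\sum E_i$ be a simple normal crossing divisor on a smooth projective variety $Y$. A class in $H^k(Y,\C)$ which restricts to zero on every $E_i$ restricts to zero on $E$.
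\end{enumerate}

\subsection{Contracting the orthogonal divisors}

We use the following standard form of the minimal model program twice.

\begin{lem}\label{mmp}
Let $N$ be an effective divisor on $X$. There is a sequence of divisorial contractions and flips $X\dashrightarrow Z$, which is an open embedding on $X\setminus\operatorname{Supp}N$, with the following properties. Here $D_Z$ and $N_Z$ are the pushforwards of $D$ and $N$.
\begin{enumerate}
\item $Z$ is projective, $\Q$-factorial and klt, and $K_Z\sim0$.
\item $D_Z$ is Cartier, and $D$ and $D_Z$ have the same pullback to a common resolution. In particular, $D_Z$ is nef and $\nu(D_Z)=2$.
\item $N_Z+tD_Z$ is nef for $t\gg0$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose a rational $\varepsilon>0$ such that $(X,\varepsilon N)$ is klt. As long as there is a $(K+\varepsilon N)$-negative extremal ray on which $D$ is zero, contract or flip it. Since $K\sim0$, the contracted curves lie in the support of $N$. By (A), each step preserves (1) and (2), and the process stops.

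At the end, every negative extremal ray contains a curve $C$ with $\varepsilon N_Z\cdot C\ge-6$ and $D_Z\cdot C\ge1$. By the cone theorem, $\varepsilon N_Z+6D_Z$ is nef.
\end{proof}

\begin{cor}\label{contract}
If $N$ is a sum of divisors orthogonal to $D$, then $N_Z=0$.
\end{cor}

\begin{proof}
By (2), $D_Z$ is numerically trivial on the components of $N_Z$. On a general hyperplane section $G$ of $Z$ we thus have $D_Z|_G\cdot N_Z|_G=0$ and $(D_Z|_G)^2>0$. If $N_Z\ne0$, the Hodge index theorem gives
\[
0>N_Z^2\cdot G=(N_Z+tD_Z)\cdot N_Z\cdot G
\]
for every $t$, which contradicts (3).
\end{proof}

Each divisorial contraction lowers the Picard number. In particular, fewer than $\rho(X)$ prime divisors are orthogonal to $D$.

\subsection{Twisted differential forms}

The determinant construction in the next proof is taken from~\cite{DPS} and~\cite[Proposition~3.4]{LOP}.

\begin{prop}\label{forms}
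If $D$ is not semiample, then $H^0(X,\Omega_X^p(mD))=0$ for all $p\ge0$ and all $m\gg0$.
\end{prop}

\begin{proof}
Suppose that $\Omega_X^p(mD)$ has nonzero sections for arbitrarily large $m$. View them as rational $p$-forms, and let $V_k$ be the $\C(X)$-span of those with $m\ge k$. The $V_k$ decrease, so they stabilize to some $V\neq0$. Let $\cG\subset\Omega^p_X$ be the saturated subsheaf with generic fibre $V$, and write $\det\cG=\cO_X(M)$. For each large $k$, take the wedge product of a basis of $V$ consisting of sections with $m\ge k$. This shows that $|M+nD|\ne\emptyset$ for arbitrarily large $n$.

Fix $N\in|M+n_0D|$ for one such $n_0$. By convexity, $\kappa(N+tD)\ge0$ for all integers $t\ge0$. Applying (C) to ample classes converging to $D$, we find
\[
N\cdot D^2=M\cdot D^2\le0 .
\]

Apply Lemma~\ref{mmp} to $N$, and put $P:=N_Z+tD_Z$ for a large integer $t$. By (B), both $P$ and $P+D_Z$ are semiample. Let $f\colon Z\to B$ be the fibration defined by $P+D_Z$. As $P$ and $D_Z$ are nef, $P$ is numerically trivial on the fibres of $f$. The morphism defined by $P$ therefore factors through $f$, and $D_Z\sim_\Q f^*D_B$ for a nef $\Q$-Cartier divisor $D_B$.

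By the projection formula, $(P+D_Z)\cdot D_Z^2=N\cdot D^2\le0$. Hence $P+D_Z$ is not big by~\eqref{positive}, and $\dim B\le2$. Since $\nu(D_Z)=2$, the variety $B$ is a surface and $D_B^2>0$. Thus $\kappa(D)=2$, and $D$ is semiample by (B).
\end{proof}

\section{Proof of Theorem~\ref{hodge}}\label{sec.hodge}

Put $S:=\sum S_j$, and note that $K_Z\sim0$. The sheaves
\[
\cA^p:=\pi_*\Omega^p_Y
\]
do not depend on the resolution. By Hironaka's theorem, we may assume that there is a morphism $\tau\colon Y\to X$ which is a composition of blow-ups of points and smooth connected curves lying over $S$, and that $E:=\tau^{-1}(S)=\sum_{i=1}^sE_i$ has simple normal crossings. Then $\pi$ identifies $Y\setminus E$ with $U$, and $\pi(E)=Z\setminus U$. In particular, every $E_i$ is $\pi$-exceptional.

Write $h^{a,b}:=h^{a,b}(Y)$ and $g:=\sum_i h^{1,0}(E_i)$. Each blow-up raises $h^{1,1}$ by one, and raises $h^{2,1}$ by the irregularity of the new exceptional divisor. Since $c_3(X)/2=h^{1,1}(X)-h^{2,1}(X)$, we have
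\begin{equation}\label{delta}
\delta=(h^{1,1}-s)-(h^{2,1}-g).
\end{equation}
By the negativity lemma~\cite[Lemma~3.39]{KM}, for $a_i\in\C$,
\begin{equation}\label{neg}
\textstyle\sum a_iE_i\cdot C=0\ \text{ for all curves $C$ contracted by $\pi$}
\ \Longrightarrow\ \text{all }a_i=0 .
\end{equation}
We now estimate the cohomology of $\cA^1$ and $\cA^2$ degree by degree.

\begin{lem}\label{h3}
For $p=1,2$ we have $H^0(U,\Omega^p_U)=0$ and $H^3(Z,\cA^p)=0$.
\end{lem}

\begin{proof}
Since $\Omega^2_U\simeq T_U$ and $Z$ is normal, $H^0(U,\Omega_U^2)\simeq H^0(Z,T_Z)$ is the Lie algebra of $\operatorname{Aut}^0(Z)$. As $H^1(Z,\cO_Z)=0$, this group preserves a very ample line bundle, so it is linear. If it were nontrivial, it would contain $\mathbb G_a$ or $\mathbb G_m$, and $X$ would be uniruled. Hence $H^0(U,\Omega^2_U)=0$.

It follows that every regular $1$-form $\eta$ on $U$ is closed. The exact sequence
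\[
0=H^1(Y,\C)\to H^1(U,\C)\to\textstyle\bigoplus_i\C E_i\to H^2(Y,\C)
\]
and~\eqref{neg} give $H^1(U,\C)=0$. So $\eta=df$ for a holomorphic function $f$ on $U$. By normality $f$ extends to $Z$, hence it is constant and $\eta=0$.

Finally, $H^3(Z,\cA^p)$ is dual to $\operatorname{Hom}(\cA^p,\omega_Z)$, and restriction to $U$ embeds this space in $H^0(U,\Omega_U^{3-p})=0$.
\end{proof}

\begin{lem}\label{h1}
We have $h^1(Z,\cA^1)\le h^{1,1}-s$ and $h^1(Z,\cA^2)\le h^{2,1}-g$.
\end{lem}

\begin{proof}
By the Leray spectral sequence, $H^1(Z,\cA^p)$ is a subspace of $H^1(Y,\Omega^p_Y)$. For $p=1$, its elements have degree zero on the curves contracted by $\pi$. By~\eqref{neg}, the classes of the $E_i$ span an $s$-dimensional space which meets this subspace trivially. This proves the first inequality.

For $p=2$, consider the restriction map
\[
\alpha\colon H^1(Y,\Omega_Y^2)\to\textstyle\bigoplus_iH^1(E_i,\omega_{E_i}).
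\]
Its target has dimension $g$. It suffices to show that $\alpha$ is surjective and vanishes on $H^1(Z,\cA^2)$.

In the residue sequence
\[
0\to\Omega_Y^2\to\Omega^1_Y\wedge\Omega^1_Y(\log E)\to\textstyle\bigoplus_i\Omega^1_{E_i}\to0
\]
the middle term has no global sections, by Lemma~\ref{h3}. So the connecting map $\bigoplus H^{1,0}(E_i)\to H^{2,1}(Y)$ is injective. Up to a nonzero constant it is the Gysin map. By conjugation, the Gysin map $\bigoplus H^1(E_i,\C)\to H^3(Y,\C)$ is injective. Its Poincar\'e dual $H^3(Y,\C)\to\bigoplus H^3(E_i,\C)$ is then surjective, and so is the $(2,1)$-part $\alpha$ of the latter map.

The map $H^1(Z,\cA^2)\to H^1(E_i,\omega_{E_i})$ factors through $H^1(Z,\pi_*\omega_{E_i})$, which is zero if $\pi(E_i)$ is a point. Suppose that $\pi(E_i)$ is a curve, and let $F$ be a general fibre of $E_i\to\pi(E_i)$. Near $\pi(F)$ the fibres of $\pi$ have dimension at most one, so $H^1(F,\cO_F)$ is a quotient of $R^1\pi_*\cO_Y=0$. Thus $H^0(F,\omega_F)=0$. As $\pi_*\omega_{E_i}$ is torsion-free on $\pi(E_i)$, it is zero.
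\end{proof}

\begin{lem}\label{h2}
We have $h^2(Z,\cA^1)\ge h^{2,1}-g$ and $h^2(Z,\cA^2)\ge h^{1,1}-s$.
\end{lem}

\begin{proof}
For $p=1,2$, let $K^p$ be the kernel of $H^{p,2}(Y)\to\bigoplus_iH^{p,2}(E_i)$. The symmetries of the Hodge numbers give
\[
\dim K^1\ge h^{2,1}-g,\qquad \dim K^2\ge h^{1,1}-s .
\]
It suffices to show that each $v\in K^p$ lies in the image of $H^2(Z,\cA^p)\to H^2(Y,\Omega^p_Y)$. By GAGA we may work in the analytic topology.

By (E), the class $v\in H^{p+2}(Y,\C)$ vanishes on $E$. It therefore comes from
\[
H^{p+2}(Y,E;\C)=H_c^{p+2}(U,\C)=H^{p+2}(Z,\pi(E);\C),
\]
so $v=\pi^*w$ for some $w\in H^{p+2}(Z,\C)$. The exterior derivative makes $\cA^\bullet$ a complex, which receives a map from $\C_Z$. Let $w'\in\HH^{p+2}(Z,\cA^\bullet)$ be the image of $w$. It maps to $v$ under the middle vertical arrow of the following commutative diagram, whose rows are exact:
\[
\begin{array}{ccccc}
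\HH^{p+2}(Z,\cA^{\ge p})&\to&\HH^{p+2}(Z,\cA^\bullet)&\to&\HH^{p+2}(Z,\cA^{<p})\\[2pt]
\downarrow&&\downarrow&&\downarrow\\[2pt]
\HH^{p+2}(Y,\Omega_Y^{\ge p})&\hookrightarrow&H^{p+2}(Y,\C)&\to&\HH^{p+2}(Y,\Omega_Y^{<p}).
\end{array}
\]
The lower left term is the $p$-th step of the Hodge filtration, so it contains $v$.

The right vertical arrow is injective. For $p=1$ it is the isomorphism $H^3(Z,\cO_Z)\simeq H^3(Y,\cO_Y)$, as $Z$ has rational singularities. For $p=2$ its source is zero, because $H^4(Z,\cO_Z)=0$ and, by Lemma~\ref{h3}, $H^3(Z,\cA^1)=0$.

Hence $w'$ lifts to $\HH^{p+2}(Z,\cA^{\ge p})$. The projection $\cA^{\ge p}\to\cA^p[-p]$ sends this lift to an element of $H^2(Z,\cA^p)$ whose image in $H^2(Y,\Omega_Y^p)$ is $v$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{hodge}]
By Lemma~\ref{h3}, $\chi(Z,\cA^p)=h^2(Z,\cA^p)-h^1(Z,\cA^p)$ for $p=1,2$. Lemmas~\ref{h1} and~\ref{h2}, together with~\eqref{delta}, give
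\begin{align*}
\chi(Z,\cA^1)&\ge(h^{2,1}-g)-(h^{1,1}-s)=-\delta,\\
\chi(Z,\cA^2)&\ge(h^{1,1}-s)-(h^{2,1}-g)=\delta.\qedhere
\end{align*}
\end{proof}

\section{Proof of Theorem~\ref{main}}

We first show that only orthogonal divisors can prevent the vanishing of $H^2$. The last paragraph of the proof follows~\cite[Lemma~3.2]{LS}. The dimension count before it replaces the appeal to the nef reduction in~\cite[Proposition~4.3]{LS} and~\cite[Theorem~2.7]{LOP}.

\begin{lem}\label{vanish}
Let $L$ be a nef Cartier divisor with $L^2\not\equiv0$ on a normal projective threefold $Z$. Assume that $L$ is not numerically trivial on any surface in $Z$. Then, for every coherent sheaf $\cF$,
\[
H^2(Z,\cF(mL))=0\quad\text{for }m\gg0 .
\]
\end{lem}

\begin{proof}
The integral curves $C$ with $L\cdot C=0$ are parametrized by countably many locally closed subvarieties $T$ of the Hilbert scheme. We claim that each $T$ has dimension at most $2$.

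Otherwise the universal curve over $T$ has dimension at least $4$, so a one-parameter family of these curves passes through some point $z\in Z$. Compactify and resolve this family. We obtain a smooth projective surface $W$ fibred over a curve, a generically finite morphism $e\colon W\to e(W)\subset Z$, and a horizontal curve $\Gamma\subset W$ with $e(\Gamma)=z$. The nef divisor $e^*L$ has degree zero on a fibre $F$, so $e^*L\equiv\lambda F$ by the Hodge index theorem. Intersecting with $\Gamma$ gives $\lambda=0$. Then $L$ is numerically trivial on the surface $e(W)$, a contradiction.

Embed $Z$ in a projective space. Three distinct points impose independent conditions on quadrics, so a curve imposes at least three conditions. By the claim, a very general quadric section $G$ of $Z$ contains no curve of $L$-degree zero. Moreover $G$ is integral, and $L^2\cdot G>0$ by~\eqref{positive}. Thus $L|_G$ is ample by the Nakai--Moishezon criterion.

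By (D), there is $k>0$ such that $H^2(Z,\cF(kG+mL))=0$ for all $m\ge0$. The kernel and cokernel of $\cF\to\cF(kG)$ are supported on $G$. By Serre vanishing, their twists by $mL$ have no higher cohomology for $m\gg0$. For such $m$, the group $H^2(Z,\cF(mL))$ injects into $H^2(Z,\cF(kG+mL))=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Assume that $D$ is not semiample. We must show that $\delta=0$.

Apply Lemma~\ref{mmp} to $S:=\sum S_j$. By Corollary~\ref{contract}, the map $X\dashrightarrow Z$ contracts exactly the $S_j$. Hence $Z$ satisfies the hypothesis of Theorem~\ref{hodge}, and $D_Z$ is not numerically trivial on any surface in $Z$. We use the notation $\tau$, $\pi$, $E$, $\cA^p$ of Section~\ref{sec.hodge}.

Since $\pi^*D_Z=\tau^*D$ and $\tau_*\Omega_Y^p=\Omega^p_X$, we have
\[
H^0(Z,\cA^p(mD_Z))=H^0(X,\Omega_X^p(mD)).
\]
For $m\gg0$ this group vanishes by Proposition~\ref{forms}, and $H^2(Z,\cA^p(mD_Z))$ vanishes by Lemma~\ref{vanish}. Therefore
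\begin{equation}\label{sign}
\chi(Z,\cA^p(mD_Z))\le0\quad\text{for }p=0,1,2\text{ and }m\gg0 .
\end{equation}

The higher direct images of $\Omega_Y^p$ under $\tau$ and $\pi$ are supported on subsets of $S$ and of $\pi(E)$, respectively, of dimension at most one. There $D$ and $D_Z$ are numerically trivial, so twisting does not change the Euler characteristics of these sheaves. By the Leray spectral sequences, the difference $\chi(Z,\cA^p(mD_Z))-\chi(X,\Omega_X^p(mD))$ is independent of $m$. As $c_1(X)=0$ and $D^3=0$, Riemann--Roch on $X$ now gives
\[
\chi(Z,\cA^p(mD_Z))=\chi(Z,\cA^p)+a_p\,m\,c_2(X)\cdot D,
\]
where $a_0=\frac1{12}$ and $a_1=a_2=\frac3{12}-1=-\frac34$.

Since $a_0$ and $a_1$ have opposite signs, \eqref{sign} forces $c_2(X)\cdot D=0$. Then~\eqref{sign} and Theorem~\ref{hodge} yield
\[
-\delta\le\chi(Z,\cA^1)\le0\qquad\text{and}\qquad\delta\le\chi(Z,\cA^2)\le0 .
\]
Hence $\delta=0$.
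\end{proof}

\begin{proof}[Proof of Theorem~\ref{special}]
We have $D^2\cdot G>0$ and $D^3=0$, so $\nu(D)=2$. Every prime divisor contains a curve lying in $G$, and $D$ is positive on that curve. Thus $r=0$, and Theorem~\ref{main} applies because $c_3(X)\neq0$.
\end{proof}

\section{Strictly nef divisors and rational curves}

For completeness, we recall how the criterion enters the two applications in~\cite[\S\S5--6]{LS}. A divisor is \emph{strictly nef} if it has positive degree on every curve.

\begin{cor}
Let $D$ be a nef divisor on a Calabi--Yau threefold $X$ with $c_3(X)\ne0$.
\begin{enumerate}
\item If $D$ is strictly nef and $\nu(D)\ne1$, then $D$ is ample.
\item If $\nu(D)=2$, then $X$ contains a rational curve.
\end{enumerate}
\end{cor}

\begin{proof}
(1) Here $\nu(D)\geq2$, and no prime divisor is orthogonal to $D$. So $D$ is semiample, by Theorem~\ref{main} if $\nu(D)=2$ and by (B) if $\nu(D)=3$. The morphism it defines contracts no curve, hence $D$ is ample.

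(2) If $r>0$, the program of Corollary~\ref{contract} has at least one step, and its first extremal ray contains a rational curve. If $r=0$, then $D$ is semiample by Theorem~\ref{main} and defines an elliptic fibration. An elliptically fibred Calabi--Yau threefold contains a rational curve by~\cite[Theorem~1.1]{DFM}.
\end{proof}

\end{document}
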